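\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\1}{\sqrt{-1}\,}
\newcommand{\db}{\bar\partial}
\newcommand{\jj}{\mathbf j}
\newcommand{\Kd}{\check{\mathcal K}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\grDR}{\operatorname{gr}^F\operatorname{DR}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}[1][Proof]
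  {\par\noindent{\bf #1:} }{\ $\blacksquare$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Quaternionic K\"ahler forms and Koll\'ar--Nadel--Saito\\[2mm]
vanishing on hyperk\"ahler manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a compact irreducible hyperk\"ahler manifold,
$\dim_\C M=2n$, and $L$ a line bundle of positive degree with
respect to some K\"ahler class. Verbitsky proved that $H^i(M,L)=0$
for $i>n$. We prove $H^i(M,\mathcal F\otimes L)=0$ in the same
range, under the same assumption, and without taking powers of $L$.
Here $\mathcal F$ is any sheaf $R^kf_*(K_Y\otimes G\otimes\cI(h))$,
with $f:Y\to M$ a map from a compact K\"ahler manifold and $(G,h)$
a pseudoeffective line bundle, or any graded piece of the de Rham
complex of a mixed Hodge module. In particular, the theorem extends
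to all complex submanifolds of $M$, in Akizuki--Nakano form. The
proof uses K\"ahler identities for complex 2-forms
$\eta+\sigma-\bar\sigma$, with $\sigma$ holomorphic. Unlike a
hyperk\"ahler structure, such forms can be pulled back.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Hyperk\"ahler manifolds and the dual K\"ahler cone}

Throughout the paper, $M$ is a compact irreducible hyperk\"ahler
manifold with a fixed complex structure $I$, $\dim_\C M=2n$, and $q$
is its Beauville--Bogomolov--Fujiki form. We write
$dd^c=\1\partial\db$. Curvature forms $\Theta$ include the factor
$\1$, so that a metric $e^{-\phi}$ has curvature $dd^c\phi$.

\begin{definition}
The {\bf closed dual K\"ahler cone} $\Kd\subset H^{1,1}(M,\R)$
consists of the classes $\alpha$ such that $q(\alpha,\omega)\geq0$
for every K\"ahler class $\omega$. Thus $\alpha\notin-\Kd$ means
that $q(\alpha,\omega)>0$ for at least one K\"ahler class.
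\end{definition}

\begin{theorem}[\cite{V1}]\label{Verb}
Let $L$ be a holomorphic line bundle on $M$. If $c_1(L)\notin-\Kd$,
then $H^i(M,L)=0$ for $i>n$. If $c_1(L)\notin\Kd$, then
$H^i(M,L)=0$ for $i<n$.
\end{theorem}

Since $\Kd\cap-\Kd=0$, this is equivalent to the three-case
statement given in \cite{V1}.

\subsection{Vanishing theorems with coefficients}

Theorem \ref{Verb} is an analogue of Kodaira's theorem. Most
applications of Kodaira's theorem need its stronger forms, due to
Nadel, Koll\'ar and Saito (\cite{N}, \cite{Ko}, \cite{S2}). We show
that Theorem \ref{Verb} has all of these forms, with no change in the
assumption on $L$ or in the range of degrees.

\begin{theorem}\label{A}
Let $f:Y\to M$ be a holomorphic map from a compact K\"ahler manifold,
and $G$ a line bundle on $Y$ with a singular Hermitian metric $h$ and
multiplier ideal $\cI(h)$. Assume that $\Theta_h\geq f^*\theta$,
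where $\theta$ is a smooth closed real $(1,1)$-form on $M$ with
$[\theta]\notin-\Kd$. Then
\[
H^i\bigl(M,R^kf_*(K_Y\otimes G\otimes\cI(h))\bigr)=0
\quad\text{for } i>n,\ k\geq0.
\]
In particular, if $\Theta_h\geq0$ and $c_1(L)\notin-\Kd$, then
\begin{equation}\label{AL}
H^i\bigl(M,R^kf_*(K_Y\otimes G\otimes\cI(h))\otimes L\bigr)=0
\quad\text{for } i>n,\ k\geq0.
\end{equation}
\end{theorem}

\begin{proof} See Subsection \ref{proofA}. \end{proof}

For a mixed Hodge module $\cM$ on a manifold $X$, we place the de Rham
complex in degrees $-\dim X,\dots,0$, and denote by $\grDR\cM$ the sum
of its graded pieces for the Hodge filtration. Mixed Hodge modules
are always assumed graded-polarizable.

\begin{theorem}\label{B}
Let $\cM$ be a mixed Hodge module on $M$, and $L$ a line bundle with
$c_1(L)\neq0$. Then $\HH^i(M,\grDR\cM\otimes L)$ vanishes
\begin{description}
\item[(i)] for $i>n$, if $c_1(L)\in\Kd$;
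\item[(ii)] for $i<-n$, if $c_1(L)\in-\Kd$;
\item[(iii)] for $|i|>n$, if $c_1(L)\notin\Kd\cup-\Kd$.
\end{description}
\end{theorem}

\begin{proof} See Subsection \ref{proofB}. \end{proof}

Theorem \ref{Verb} is the case $Y=M$, $G=\cO_M$ of \eqref{AL},
combined with Serre duality. It is also contained in Theorem \ref{B}
for the constant Hodge module, whose graded pieces are
$\Omega^a_M[2n-a]$. The simplest new consequence is the following.

\begin{corollary}\label{C}
Let $L$ be a line bundle on $M$ with $c_1(L)\notin\Kd$.
\begin{description}
\item[(i)] For any holomorphic map $f:Y\to M$ from a connected compact
K\"ahler manifold, $H^i(Y,f^*L)=0$ for $i<\dim f(Y)-n$.
\item[(ii)] For any closed complex submanifold $Z\subset M$,
$H^b(Z,\Omega^a_Z\otimes L)=0$ for $a+b<\dim Z-n$.
\end{description}
\end{corollary}

\begin{proof} See Subsection \ref{appl}. \end{proof}

The number $n$ cannot be lowered in these statements, and \eqref{AL}
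fails whenever $L^*$ is pseudoeffective (Subsection \ref{sharp}).
We actually prove more general results, Theorems \ref{genA} and
\ref{genB}, in which the manifold need not be hyperk\"ahler. They
also allow a twist by a hyperholomorphic bundle.

\subsection{Earlier results}

A line bundle with $c_1(L)\notin-\Kd$ has a metric whose curvature
has at least $n$ positive eigenvalues. The Andreotti--Grauert theorem
\cite{AG} then gives $H^i(\mathcal F\otimes L^N)=0$ for $i>n$ and $N$
large in terms of $\mathcal F$; compare the theorem on bundles of
arbitrary rank in \cite{V1}. Our results concern $N=1$. Partial
positivity alone does not suffice for this, as Ottem's example on the
flag threefold shows \cite[\S9]{Ot}.

Q.-L. Yang \cite{Y} extended the method of \cite{V1} to
$\Omega^a_M\otimes L$, for $k$-positive $L$. When $\theta$ is a
K\"ahler form, the vanishing in Theorem \ref{A} holds for $i>0$, by
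the work of Koll\'ar, Ohsawa, Fujino, Matsumura and Qing--Zhou (see
\cite[\S1]{MQZ}). The closest result is due to Meng, Qing and Zhou
\cite{MQZ}. They take $f$ surjective, replace $\theta$ by a closed
positive current, and bound $i$ by means of its numerical dimension.
The result closest to Theorem \ref{B}, after Saito's, is the theorem
of Deng and Hao \cite{DH} for semipositive line bundles. These
theorems on direct images and Hodge bundles need semipositivity. They
say nothing about a class outside $\Kd\cup-\Kd$, since neither it nor
its negative is pseudoeffective. K\"uronya's theorem \cite{Ku} allows
such classes on a projective manifold, under the different assumption
of ampleness on a complete intersection.

\subsection{Quaternionic K\"ahler forms and vanishing}

The proof in \cite{V1} uses the complex structure $J$, which does not
act on a submanifold of $M$. We keep only a 2-form.

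The bundle of complex 1-forms on any complex manifold has a natural
quaternionic structure. Its quaternionic Hermitian forms are the
2-forms $\eta+\sigma-\bar\sigma$, with $\eta$ real of type $(1,1)$
and $\sigma$ of type $(2,0)$. A closed positive form $W$ of this kind
defines a metric on differential forms. Forms of different types need
not be orthogonal in this metric, but the K\"ahler identities still
hold for the usual $\db$ (Section \ref{Kod}).

On a hyperk\"ahler manifold, $\omega_I=v_++v_-$, where
$v_\pm=\frac12(\omega_I\pm\1\omega_J)$ are closed, semipositive and of
rank $n$. So $v_+$ behaves like a form pulled back from an
$n$-dimensional base, with $L$ positive along the fibres. We stretch
the metric in the direction of $v_+$, much as in the proof of Girbau's
theorem \cite{G}. This gives a curvature estimate which is weaker than
Nakano's by $n+\frac12$, and which survives any pull-back
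(Section \ref{Curv}).

The estimate concerns the total degree of a form, and it gives
Theorem \ref{B} directly. For Theorem \ref{A} we shrink the fibres of
$f$, and compare an upper and a lower bound for the growth of the norm
of a cohomology class.

\section{Quaternionic forms on complex manifolds}

\subsection{The operator $\jj$}

Let $Y$ be a complex manifold of dimension $m$, and $\Lambda^k$ the
bundle of complex $k$-forms. Put
\[
\jj\alpha=(\1)^{a-b}\,\bar\alpha,\qquad\alpha\in\Lambda^{a,b}.
\]
This operator is antilinear and multiplicative. It commutes with
conjugation and with holomorphic pull-backs, and $\jj^2=(-1)^k$ on
$\Lambda^k$. Hence $\Lambda^1$ is a quaternionic bundle of rank $m$.
The definition gives
\begin{equation}\label{jd}
\db\,\jj=-\1\jj\,\partial,\qquad\partial\,\jj=\1\jj\,\db .
\end{equation}

\begin{definition}
A complex 2-form $w$ is {\bf q-real} if $\jj w=w$. Equivalently,
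$w=\eta+\sigma-\bar\sigma$, where $\eta=w^{1,1}$ is real and
$\sigma\in\Lambda^{2,0}$.
\end{definition}

The terminology and the linear algebra below are borrowed from the
theory of $(2,0)$-forms on hypercomplex manifolds (\cite{V2},
\cite{AV}). Define $\jj$ on $TY\otimes\C$ by
$(\jj e)(\jj x)=\overline{e(x)}$. The formula $H_w(x)=w(x,\jj x)$
identifies q-real forms with $\jj$-invariant, that is, quaternionic,
Hermitian forms. For $e\in\Lambda^1$ we have
\[
H_{e\wedge\jj e}(x)=|e(x)|^2+|(\jj e)(x)|^2 .
\]
The inequalities $w>0$, $w\geq0$ and the {\bf rank} of $w$ refer to
the quaternionic Hermitian form $H_w$. For $e\in\Lambda^{1,0}$ we have
$e\wedge\jj e=\1e\wedge\bar e$, so for real $(1,1)$-forms these notions
are the usual ones. A holomorphic pull-back preserves semipositivity
and does not increase the rank. If $w>0$, then $\bar w>0$, hence
$w^{1,1}=\frac12(w+\bar w)>0$.

\begin{definition}
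A {\bf quaternionic K\"ahler form}, or {\bf q-K\"ahler form}, is a
closed q-real form $W>0$. (No holonomy condition is implied.)
\end{definition}

Applying $\jj$ to $dW=0$ and using \eqref{jd}, we get
$\partial W=\db W=0$. In particular, $W^{1,1}$ is a K\"ahler form.

\subsection{The metric of a positive form}

Let $W>0$ and $\beta$ be q-real. By the quaternionic spectral theorem,
at each point there is a basis $e_1,\jj e_1,\dots,e_m,\jj e_m$ of
$\Lambda^1$ such that
\begin{equation}\label{diag}
W=\sum e_a\wedge\jj e_a,\qquad
\beta=\sum\gamma_a\,e_a\wedge\jj e_a,\quad\gamma_a\in\R .
\end{equation}
We give $\Lambda^*$ the metric induced by $H_W$, in which the monomials
in this basis are orthonormal. Put $dV_W=W^m/m!$. This form is real and
nowhere zero. It is positive, because $W$ is joined to $W^{1,1}$ by a
segment of positive forms. Let $\Lambda_W$ be the adjoint of
multiplication by $W$. For $W$ of type $(1,1)$, all of this is standard.

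We call $W$ and $W'$ {\bf comparable} if $C^{-1}W\leq W'\leq CW$. Their
norms and volume forms then agree up to factors bounded in terms of $C$
and $m$. If $f$ is holomorphic, $w>0$ and $W\geq c\,f^*w$ with $c>0$, then
\begin{equation}\label{pull}
|f^*\alpha|_W^2\leq c^{-k}|\alpha|_w^2\quad\text{for every $k$-form $\alpha$.}
\end{equation}

\begin{claim}\label{lin}
Let $W>0$ and $\beta$ be q-real.
\begin{description}
\item[(i)] $[W,\Lambda_W]=k-m$ on $\Lambda^k$.
\item[(ii)] If $0\leq\beta\leq cW$ and $\beta$ has rank $\leq r$, then
$[\beta,\Lambda_W]\leq cr$.
\item[(iii)] For every form $u$,
\[
\frac{d}{dt}\Big|_{t=0}|u|^2_{W+t\beta}\,dV_{W+t\beta}
=-\langle[\beta,\Lambda_W]u,u\rangle_W\,dV_W .
\]
\end{description}
\end{claim}

\begin{proof}
Use \eqref{diag}. Let $u$ be a monomial containing $d_a\in\{0,1,2\}$ of
the factors $e_a,\jj e_a$, and let $P_a$ be multiplication by
$e_a\wedge\jj e_a$. Then $[P_a,P_b^*]=0$ for $a\neq b$, and
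$[P_a,P_a^*]u=(d_a-1)u$. Hence
$[\beta,\Lambda_W]u=\sum\gamma_a(d_a-1)u$, which gives (i) and (ii).
The monomials stay orthogonal for $W+t\beta$, and
$|u|^2_{W+t\beta}dV_{W+t\beta}=\prod(1+t\gamma_a)^{1-d_a}dV_W$.
This gives (iii).
\end{proof}

\section{Kodaira identities for q-K\"ahler forms}\label{Kod}

\subsection{The commutation relations}

Let $W$ be a q-K\"ahler form on $Y$, and $(E,h)$ a holomorphic Hermitian
bundle with Chern connection $\nabla$. Let $\Phi$ be a Higgs field on
$E$; it is zero except in Section \ref{Hodge}. As in \cite{Si}, put
\[
D''=\db+\Phi,\qquad D'=\nabla^{1,0}+\Phi^*,\qquad
\Theta=\1(D'D''+D''D').
\]
These operators act on $E$-valued forms of all types. Adjoints are
taken with respect to $h$, $|\cdot|_W$ and $dV_W$.

\begin{theorem}\label{KI}
We have $(D'')^*=-\1[\Lambda_W,D']$ and $(D')^*=\1[\Lambda_W,D'']$.
\end{theorem}

\begin{proof}
We adapt Weil's proof \cite{W}; compare \cite{V2} for HKT metrics.
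Define $\{\alpha\otimes s,\beta\otimes t\}=h(s,t)\,\alpha\wedge\jj\beta$.
For a $k$-form $\beta$ with $\Lambda_W\beta=0$ (a primitive form) and
$a+b=m-k$, put
\[
S(W^a\beta)=(-1)^{k(k-1)/2}\,\frac{a!}{b!}\,W^b\beta .
\]
At a given point, the map $e_a\mapsto dz_a$, $\jj e_a\mapsto\jj\,dz_a$
extends to an automorphism of the algebra $\Lambda^*$ which commutes
with $\jj$. It carries $W$ and its metric to the standard K\"ahler form
and its metric. Therefore the Lefschetz decomposition holds for $W$,
the operator $S$ is well defined, $S^2=1$, and
\[
\Lambda_W(W^a\beta)=a(b+1)W^{a-1}\beta .
\]
For the same reason, Weil's formula for the Hodge star gives
\begin{equation}\label{Weil}
\langle u,u'\rangle\,dV_W=\{u,Su'\}
\end{equation}
for all forms $u,u'$ of the same degree.

Let $P$ be $D'$ or $D''$. It commutes with $W$, because
$\partial W=\db W=0$. For $\beta$ as above, $W^{m-k+1}P\beta=0$. Hence
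$P\beta=\beta_0+W\beta_1$, with $\beta_0,\beta_1$ primitive. The
formulas for $\Lambda_W$ and $S$ give
\begin{align*}
[\Lambda_W,P]\,W^a\beta&=-aW^{a-1}\beta_0+(b+1)W^a\beta_1,\\
SPS\,W^a\beta&=(-1)^k\bigl(aW^{a-1}\beta_0-(b+1)W^a\beta_1\bigr).
\end{align*}
Thus $SPS=(-1)^{l+1}[\Lambda_W,P]$ on forms of degree $l$.

By \eqref{jd},
\begin{align*}
\db\{u,u'\}&=\{D''u,u'\}+(-1)^{\deg u}\{u,\1D'u'\},\\
\partial\{u,u'\}&=\{D'u,u'\}-(-1)^{\deg u}\{u,\1D''u'\}.
\end{align*}
The terms with $\Phi$ and $\Phi^*$ cancel here, because
$\jj(\1\bar e)=-e$ and $\jj(\1e)=\bar e$ for $e\in\Lambda^{1,0}$.
Let $u$ have compact support and degree $l-1$, and let $\deg u'=l$.
Stokes' formula and \eqref{Weil} give
\[
(D''u,u')=(-1)^l\int\{u,\1D'Su'\}=\bigl(u,(-1)^l\1SD'Su'\bigr).
\]
This is the first identity. The formula for $\partial\{u,u'\}$ gives
the second one in the same way.
\end{proof}

\subsection{The Kodaira--Nakano inequality}

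\begin{corollary}\label{KN}
Assume that $W$ is comparable to a complete K\"ahler form, and that
$\Phi$ and $\Theta$ are bounded. Then every $L^2$-form $u$ in the
domains of $D''$ and $(D'')^*$ satisfies
\[
\|D''u\|^2+\|(D'')^*u\|^2\geq([\Theta,\Lambda_W]u,u).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{KI} and the graded Jacobi identity, the Laplacians of
$D''$ and $D'$ satisfy $\Delta''-\Delta'=[\Theta,\Lambda_W]$. This
proves the inequality for smooth compactly supported $u$. Completeness
gives exhausting cut-off functions $\chi_l$ with
$\sup|d\chi_l|_W\to0$. Together with the Friedrichs lemma, they show
that such $u$ are dense for the graph norm, as in
\cite[VIII, Theorem 3.2]{D2}.
\end{proof}

\section{Curvature on hyperk\"ahler manifolds}\label{Curv}

\subsection{The q-index}

\begin{definition}\label{index}
Let $X$ be a compact complex manifold, $E$ a holomorphic Hermitian
bundle on $X$, and $\theta$ a smooth closed real $(1,1)$-form. The
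pair $(E,\theta)$ has {\bf q-index $\leq r$} if for every $\delta>0$
there exist a q-K\"ahler form $w$ and a q-real form $v$ of rank
$\leq r$ such that
\[
0\leq v\leq w,\qquad|\Theta_E+\theta-w+v|_w\leq\delta .
\]
Scalar forms are understood to be multiplied by $\operatorname{Id}_E$.
\end{definition}

\begin{remark}
The model example is a map $\pi$ from $X$ to a K\"ahler manifold
$(S,\omega_S)$ of dimension $r$, and a line bundle with
$\Theta_E+\pi^*\omega_S>0$. One takes $\theta=0$,
$v=T\pi^*\omega_S$ and $w=\Theta_E+\pi^*\omega_S+v$, with $T$ large.
\end{remark}

The definition is used only through the following estimate.

\begin{lemma}\label{est}
Let $(E,\theta)$ have q-index $\leq r$, and let $f:Y\to X$ be
holomorphic. There exist $\delta\in(0,1)$ and a q-K\"ahler form $w$ on
$X$ with the following property. At every point of $Y$, for every
positive q-real form $W\geq(1-\delta)f^*w$,
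\[
[f^*(\Theta_E+\theta-w),\Lambda_W]\geq-r-\tfrac12 .
\]
\end{lemma}

\begin{proof}
Write $\Theta_E+\theta-w=-v+\rho$ with $|\rho|_w\leq\delta$. We have
$0\leq f^*v\leq(1-\delta)^{-1}W$, so
$[f^*v,\Lambda_W]\leq r/(1-\delta)$ by Claim \ref{lin} (ii). By
\eqref{pull}, the norm of $[f^*\rho,\Lambda_W]$ is at most
$C\delta/(1-\delta)$, where $C$ depends only on $\dim Y$. It suffices
to take $\delta$ with $(r+C\delta)/(1-\delta)\leq r+\frac12$.
\end{proof}

\subsection{Splitting the K\"ahler form}

Fix a hyperk\"ahler structure $(I,J,K)$ on $M$, with K\"ahler form
$\omega_I$. The group $SU(2)$ of unit quaternions acts on forms
multiplicatively.

\begin{proposition}\label{HK}
Assume that $\Theta_E+\theta=\lambda\omega_I+\Theta_0$, where
$\lambda>0$ is a constant and $\Theta_0$ is $SU(2)$-invariant. Then
$(E,\theta)$ has q-index $\leq n$.
\end{proposition}

\begin{proof}
The operator $K$ on $\Lambda^1$ is real and interchanges
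$\Lambda^{1,0}$ and $\Lambda^{0,1}$. Hence $K\jj=-\jj K$. Since $\jj$
is antilinear, it preserves the two eigenbundles $V_\pm$ of $K$, with
eigenvalues $\pm\sqrt{-1}$. They are parallel, orthogonal, and of
quaternionic rank $n$.

Choose an orthonormal basis $e_a,\jj e_a$ with $e_1,\dots,e_n\in V_+$
and $e_{n+1},\dots,e_{2n}\in V_-$. Then
\[
\omega_I=v_++v_-,\qquad v_+=\sum_{a\leq n}e_a\wedge\jj e_a,\quad
v_-=\sum_{a>n}e_a\wedge\jj e_a .
\]
The forms $v_\pm$ are semipositive of rank $n$. They are the components
of $\omega_I$ in $\Lambda^2V_\pm$, so they are parallel, hence closed.

For $T\geq1$, put $w=\lambda(Tv_++v_-)$ and $v=\lambda(T-1)v_+$. Then
$w$ is q-K\"ahler, $0\leq v\leq w$, and $\Theta_E+\theta-w+v=\Theta_0$.
The element $K\in SU(2)$ acts by $-1$ on $\Lambda^2V_\pm$, so
$\Theta_0$ lies in $(V_+\wedge V_-)\otimes\operatorname{End}E$.
Therefore
\[
|\Theta_0|_w=\lambda^{-1}T^{-1/2}|\Theta_0|_{\omega_I},
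\]
which tends to zero uniformly as $T\to\infty$.
\end{proof}

\begin{corollary}\label{HKcor}
Every class $\alpha\notin-\Kd$ contains a form $\theta_0$ such that
$(\cO_M,\theta_0)$ has q-index $\leq n$. Every line bundle with
$c_1(L)\notin-\Kd$ has a metric such that $(L,0)$ has q-index $\leq n$.
\end{corollary}

\begin{proof}
By Yau's theorem, there is a hyperk\"ahler structure with
$q(\alpha,\omega_I)>0$. The harmonic representative of $\alpha$ is the
sum of $\lambda\omega_I$ and an $SU(2)$-invariant form, where
$\lambda=q(\alpha,\omega_I)/q(\omega_I,\omega_I)$
(\cite[\S\S4.2, 5.1]{V1}). For $\alpha=2\pi c_1(L)$ it is the curvature
of a metric on $L$. Now apply Proposition \ref{HK}.
\end{proof}

\begin{remark}
The same proof applies after a twist by any bundle $B$ whose curvature
is $SU(2)$-invariant for the chosen structure, for instance a tensor
bundle of $M$. So Theorem \ref{A} and Theorem \ref{B} (i) remain true
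with an additional factor $B$.
\end{remark}

\section{The vanishing for direct images}

In this section $f:Y\to X$ is a holomorphic map of compact complex
manifolds, $Y$ is connected of dimension $m$, and $\omega_Y$ is a
K\"ahler form. We fix a holomorphic Hermitian bundle $E$ and a smooth
closed real $(1,1)$-form $\theta$ on $X$. We also fix a line bundle
$(G,h)$ on $Y$ with $\Theta_h\geq f^*\theta$, and put
$\cG=K_Y\otimes G\otimes\cI(h)$.

\subsection{$L^2$-resolutions}

We use the following known facts.

\begin{description}
\item[(L1)] If $\omega'\geq c\,\omega>0$ are $(1,1)$-forms and $u$ has
type $(m,p)$, then
$|u|^2_{\omega'}dV_{\omega'}\leq c^{-p}|u|^2_\omega dV_\omega$
(\cite[VIII, \S6]{D2}).

\item[(L2)] Consider an $m$-dimensional manifold which admits a complete
K\"ahler metric, any K\"ahler form $\omega$ on it, and a holomorphic
Hermitian bundle. Let $A=[\Theta,\Lambda_\omega]$ on $(m,p)$-forms,
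$p\geq1$, and let $g$ be a $\db$-closed $L^2$-form of type $(m,p)$. If
$A\geq1$, then $g=\db u$ with $\|u\|\leq\|g\|$
(\cite[VIII, Theorem 6.1]{D2}). If $A+\epsilon>0$ with $\epsilon>0$,
then $g=\db u+g'$ with $u\in L^2$ and
\[
\|g'\|^2\leq\int\langle\epsilon(A+\epsilon)^{-1}g,g\rangle\,dV_\omega,
\]
provided that this integral is finite (\cite[Proposition 3.12]{D3}).

\item[(L3)] An equation $\db u=g$ between forms with locally $L^2$
coefficients extends across proper analytic subsets
(\cite[Lemme 6.9]{D1}).

\item[(L4)] There are singular metrics $h_1\leq h_2\leq\cdots$
converging to $h$, with $h_\nu$ smooth on the complement $Y_\nu$ of a
proper analytic subset $Z_\nu$, such that $\cI(h_\nu)=\cI(h)$ and
$\Theta_{h_\nu}\geq f^*\theta-\epsilon_\nu\omega_Y$. Here
$0<\epsilon_\nu<1$ and $\epsilon_\nu\to0$ (\cite[Theorem 2.3]{DPS}).

\item[(L5)] The cohomology of a coherent sheaf on a holomorphically
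convex manifold is Hausdorff for the topology of locally uniform
convergence of \v Cech cochains (\cite[\S1]{CDM}).
\end{description}

We need complete metrics on $Y_\nu$ with bounded potentials, as in
\cite{F}. Take a quasi-plurisubharmonic function $\psi_\nu\leq-e$ on
$Y$, smooth on $Y_\nu$, with logarithmic poles along $Z_\nu$. Put
\[
\omega_\nu=2\omega_Y+c_\nu\,dd^c\frac1{\log(-\psi_\nu)} .
\]
For small $c_\nu\in(0,1)$, differentiation gives
$\omega_\nu\geq\omega_Y+c_\nu\1\partial\tau\wedge\db\tau$, where
$\tau=\log\log(-\psi_\nu)$ is an exhaustion of $Y_\nu$. So $\omega_\nu$
is complete, and its local potentials are bounded uniformly in $\nu$.
If an open set $Y'\subset Y$ admits a complete K\"ahler metric, then
adding $\omega_\nu$ gives one on $Y'\cap Y_\nu$.

Fix a finite cover of $Y$ by balls $U$, each relatively compact in a
coordinate ball on which $f^*E$ is trivial. Let $\eta\geq\omega_Y$ be a
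K\"ahler form on $Y_\nu$. We call the pair $(h_\nu,\eta)$
{\bf $C$-admissible} if on each $U\cap Y_\nu$ there is a smooth function
$\phi$ with
\[
|\phi|\leq C,\qquad\Theta_{h_\nu}+dd^c\phi\geq\eta .
\]
For example, $(h_\nu,\omega_Y)$ is admissible. Let $\cL^p(h_\nu,\eta)$
be the sheaf on $Y$ of $G\otimes f^*E$-valued $(m,p)$-forms $u$ on
$Y_\nu$ such that $u$ and $\db u$ are $L^2$ near every point of $Y$. By
(L1), this complex contains the standard fine resolution
$\cL^\bullet(h,\omega_Y)$ of $\cG\otimes f^*E$.

The next lemma is a familiar passage to \v Cech cochains; see \cite{Ma},
\cite{CDM}.

\begin{lemma}\label{Cech}
For an admissible pair, $\cL^\bullet(h_\nu,\eta)$ is a fine resolution
of $\cG\otimes f^*E$. Let $Y'\subset Y$ be open and holomorphically
convex, and fix $C$. If a class $c\in H^p(Y',\cG\otimes f^*E)$ has
representatives of arbitrarily small $L^2$-norm with respect to
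(varying) $C$-admissible pairs, then $c=0$.
\end{lemma}

\begin{proof}
The sheaves are fine because $\eta\geq\omega_Y$. Let $U'\subset U$ be
Stein. Trivialize $f^*E$ and apply (L2) on $U'\cap Y_\nu$ to
$h_\nu e^{-\phi}$. This solves $\db u=g$ with $\|u\|\leq C'\|g\|$,
where $C'$ depends on $C$, but not on $\nu$, $\eta$ or $U'$.
Holomorphic $m$-forms of class $L^2$ extend across $Z_\nu$, so the
kernel of $\db$ in degree zero is $\cG\otimes f^*E$. This proves the
first assertion.

Take a locally finite Stein cover of $Y'$ refining $\{U\}$. Starting
from a representative $g$ of $c$, solve $\db$-equations on the
successive intersections. After $p$ steps we obtain a holomorphic
\v Cech cocycle representing $c$, whose components have
$L^2(h_\nu)$-norm at most $C''\|g\|$. Since $h_\nu\geq h_1$, and $h_1$
dominates a smooth metric, these cocycles tend to zero locally
uniformly when $\|g\|\to0$. By (L5), $c=0$.
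\end{proof}

In particular, for a fixed admissible pair, or for $(h,\omega_Y)$, the
$L^2$-representatives of a class on $Y'$ form a closed affine subspace.
Such a subspace is also weakly closed.

\subsection{Representatives for higher direct images}

The following statement goes back to Takegoshi \cite{T} for smooth
metrics, and to Qing and Zhou for singular ones (see \cite[\S2.3]{MQZ}).
We give a proof in the form we need. In it, $E$ is trivial and
$\cL^k=\cL^k(h,\omega_Y)$.

\begin{proposition}\label{split}
There are $\cO_X$-submodules $\mathcal H^k\subset f_*\cL^k$, consisting
of $\db$-closed forms, which map isomorphically onto $R^kf_*\cG$. They
are zero for $k>m-\dim f(Y)$.
\end{proposition}

\begin{proof}
Put $\mathcal H^0=f_*\cG$. For $k\geq1$ and $V\subset X$ open, let
$\mathcal H^k(V)$ consist of the $\db$-closed $\alpha\in\cL^k(f^{-1}V)$
such that
\begin{description}
\item[(a)] at almost every point, $\alpha$ is orthogonal to
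$f^*\Lambda^{0,1}_X\wedge\Lambda^{m,k-1}_Y\otimes G$;
\item[(b)] $(\alpha,\db u)=0$ for all compactly supported
$u\in\cL^{k-1}(f^{-1}V)$.
\end{description}
For $k>m-\dim f(Y)$, condition (a) forces $\alpha=0$ wherever $df$ has
maximal rank. This gives the last assertion.

By (a), for any smooth function $\chi$ pulled back from $V$ we have
$\langle\alpha,\chi\,\db u\rangle=\langle\alpha,\db(\chi u)\rangle$
pointwise. It follows that $\mathcal H^k$ is a sheaf of
$\cO_X$-modules, and that it does not change when $h$ is multiplied by
a smooth positive function from $V$. If $\alpha=\db u$, the same
identity gives $\int\chi|\alpha|^2=0$ for compactly supported $\chi$.
Hence $\mathcal H^k\to R^kf_*\cG$ is injective.

A germ of $R^kf_*\cG$ comes from a class $c\in H^k(Y',\cG)$ which has an
$L^2$-representative, where $Y'$ is the preimage of a small coordinate
ball with coordinates $z$. The manifold $Y'$ is holomorphically convex
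and admits a complete K\"ahler metric. Multiply $h$ and all $h_\nu$ by
$e^{-C|z\circ f|^2}$, with $C$ so large that
$\kappa=\theta+C\,dd^c|z|^2>0$. Let $\alpha$ be the representative of
$c$ of least norm for $(h,\omega_Y)$. It satisfies (b), and it remains
to prove (a).

On $(m,k)$-forms, $[\1e\wedge\bar e,\Lambda_{\omega_Y}]
=(\bar e\wedge)(\bar e\wedge)^*$ for $e\in\Lambda^{1,0}$. So
$A_0=[f^*\kappa,\Lambda_{\omega_Y}]$ is semipositive, and its kernel
consists of the forms satisfying (a). Let $\Pi$ be the pointwise
orthogonal projection onto this kernel. We have
$[\Theta_{h_\nu},\Lambda_{\omega_Y}]\geq A_0-k\epsilon_\nu$. For large
$\nu$, apply (L2) on $Y'\cap Y_\nu$ with $\epsilon=\sqrt{\epsilon_\nu}$,
and then (L3). We get representatives $g_\nu$ of $c$ with
\[
\|g_\nu\|^2_{h_\nu}\leq\int_{Y'}\bigl\langle\sqrt{\epsilon_\nu}\,
(A_0+\sqrt{\epsilon_\nu}-k\epsilon_\nu)^{-1}\alpha,\alpha\bigr\rangle_h\,dV .
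\]
By dominated convergence, the right hand side tends to
$\|\Pi\alpha\|_h^2$. A subsequence of $g_\nu$ converges weakly, in each
$L^2(h_\mu)$, to a form $g$. This form represents $c$, and
$\|g\|_h=\sup_\mu\|g\|_{h_\mu}\leq\|\Pi\alpha\|_h$. Since $\alpha$ has
least norm, $\alpha=\Pi\alpha$.
\end{proof}

\subsection{Shrinking the fibres}\label{proofA}

\begin{theorem}\label{genA}
If $(E,\theta)$ has q-index $\leq r$, then
$H^i(X,R^kf_*\cG\otimes E)=0$ for all $i>r$ and $k\geq0$.
\end{theorem}

\begin{proof}
Put $p=i+k$. Below, $C$ denotes constants independent of $\nu$ and $s$.

\medskip\noindent{\bf Step 1: a representative.}
By Proposition \ref{split}, the inclusion of
$\bigoplus_k\mathcal H^k[-k]$ into $f_*\cL^\bullet$ is an
$\cO_X$-linear quasi-isomorphism. Tensoring with $E$, we get an injection
\[
H^i(X,R^kf_*\cG\otimes E)\hookrightarrow H^p(Y,\cG\otimes f^*E).
\]
Take a finite Stein cover of $X$ with a partition of unity $\rho_a$. The
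injection sends a \v Cech cocycle $(\alpha_{a_0\dots a_i})$ with values
in $\mathcal H^k\otimes E$, up to sign, to the class of
\begin{equation}\label{rep}
g=\sum f^*(\rho_{a_0}\,\db\rho_{a_1}\wedge\dots\wedge\db\rho_{a_i})
\wedge\alpha_{a_0\dots a_i}.
\end{equation}
We have to show that $[g]=0$.

\medskip\noindent{\bf Step 2: the metrics.}
Take $w$ from Lemma \ref{est}. For $2\epsilon_\nu\leq s\leq2$, define on
$Y_\nu$
\[
W_s=f^*w+(\Theta_{h_\nu}-f^*\theta+s\,\omega_\nu),\qquad
\eta_s=W_s^{1,1}.
\]
The form in brackets is at least $\frac s2\omega_\nu$. So $W_s$ is
q-K\"ahler, $W_s\geq f^*w$, and $\eta_s$ is a complete K\"ahler form.
Since $w$ and $w^{1,1}$ are comparable on $X$,
\begin{equation}\label{comp}
C^{-1}\eta_s\leq W_s\leq C\eta_s .
\end{equation}
We measure forms with the metric $h_\nu$ on $G$. The factors
$f^*(\cdots)$ in \eqref{rep} are uniformly bounded, because
$\eta_s\geq f^*w^{1,1}$. The other factors have type $(m,k)$, and
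$\eta_s\geq\frac s2\omega_Y$, $h_\nu\leq h$. Thus (L1) and \eqref{comp}
give
\begin{equation}\label{upper}
\|g\|^2_{W_s}\leq Cs^{-k}.
\end{equation}

\medskip\noindent{\bf Step 3: monotonicity.}
Fix $\nu$. Since $0\leq\omega_\nu\leq\frac2sW_s$, the forms $W_s$ and
$W_{s'}$ are comparable, with a constant tending to $1$ as $s'\to s$. So
all $W_s$ define the same $L^2$-complex of $G\otimes f^*E$-valued forms
on $Y_\nu$, with differential $\db$. We include forms of all types, and
grade by total degree. In degree $m+p$, put
\[
N(s)=\min\bigl\{\|u\|^2_{W_s}:\ u\in g+\overline{\operatorname{im}\db}\bigr\}.
\]
This function is continuous. The minimizer $u_s$ satisfies $\db u_s=0$
and $\db^*u_s=0$, the adjoint being taken for $W_s$.

The curvature of $G\otimes f^*E$ is
\[
\Theta=W_s+f^*(\Theta_E+\theta-w)-s\,\omega_\nu ,
\]
which is bounded with respect to $W_s$. Corollary \ref{KN} gives
$([\Theta,\Lambda_{W_s}]u_s,u_s)\leq0$. By Claim \ref{lin} (i) and
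Lemma \ref{est}, this implies
\[
s\,([\omega_\nu,\Lambda_{W_s}]u_s,u_s)\geq(p-r-\tfrac12)\,N(s).
\]
The eigenvalues of $\omega_\nu$ with respect to $W_s$ are bounded, so
Claim \ref{lin} (iii) can be integrated. For small $t>0$ it gives
\[
N(s+t)\leq\|u_s\|^2_{W_s+t\omega_\nu}
\leq N(s)-\frac ts\,(p-r-\tfrac12)\,N(s)+O(t^2).
\]
Thus the continuous function $s^{p-r-1/2}N(s)$ has non-positive upper
right derivative, and it is non-increasing. Comparing $s=2$ with
$s=2\epsilon_\nu$ and using \eqref{upper}, we find
\[
N(2)\leq C\epsilon_\nu^{\,p-r-1/2-k}=C\epsilon_\nu^{\,i-r-1/2}
\leq C\sqrt{\epsilon_\nu}.
\]

\medskip\noindent{\bf Step 4: return to K\"ahler metrics.}
By Step 3 and \eqref{comp}, there is a form $u$ in the domain of $\db$
with $\|g+\db u\|^2_{\eta_2}\leq C\sqrt{\epsilon_\nu}$. For $\eta_2$,
forms of different types are orthogonal. So the same bound holds for
the $(m,p)$-component $g+\db u^{m,p-1}$. We have $\eta_2\geq\omega_Y$, and
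\[
\eta_2-\Theta_{h_\nu}=f^*(w^{1,1}-\theta)+2\omega_\nu
\]
has local potentials bounded uniformly in $\nu$. Hence the pairs
$(h_\nu,\eta_2)$ are admissible with a common constant. Letting
$\nu\to\infty$, we get $[g]=0$ from Lemma \ref{Cech}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Write $\theta=\theta_0+dd^c\phi$, with $\theta_0$ as in Corollary
\ref{HKcor}. The metric $he^{\phi\circ f}$ has the same multiplier ideal
as $h$, and its curvature is at least $f^*\theta_0$. Apply Theorem
\ref{genA} with $E=\cO_M$ and $r=n$. To get \eqref{AL}, replace $G$ by
$G\otimes f^*L$ and take $\theta=\Theta_L$.
\end{proof}

\section{The vanishing for Hodge modules}\label{Hodge}

In this section $X$ is a compact complex manifold and $(E,0)$ has
q-index $\leq r$. In particular, $X$ is K\"ahler.

\subsection{Logarithmic Higgs complexes}

Let $f:Y\to X$ be a holomorphic map from a compact manifold of dimension
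$m$, and $D=\sum D_l\subset Y$ a simple normal crossing divisor. Assume
that
\begin{equation}\label{relample}
f^*\omega_X-\sum b_l\theta_l>0
\end{equation}
for a K\"ahler form $\omega_X$, some numbers $b_l\geq0$, and the
curvature forms $\theta_l$ of some metrics on $\cO(D_l)$.

Let $\mathbb V$ be a polarized variation of Hodge structure on
$Y\setminus D$, with quasi-unipotent local monodromy. Consider its
Deligne extension $\mathcal V^{>0}$, whose residues have eigenvalues in
$(0,1]$. Put $\mathcal E=\operatorname{gr}_F\mathcal V^{>0}$, and let
$\Phi$ be the induced logarithmic Higgs field. For the Hodge metric,
$D'+D''$ is the flat connection, so $D'D''+D''D'=0$.

Take a polydisc in which $D=\{z_1\cdots z_d=0\}$, and let $\omega_P$ be
the product Poincar\'e metric on the complement of $D$. The following
facts are classical (\cite{Sc}, \cite{CKS}; the quasi-unipotent case is
reduced to the unipotent one by a local cover branched along $D$).
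\begin{description}
\item[(H1)] The field $\Phi$ and the Chern curvature of the Hodge metric
on $\mathcal E$ are bounded with respect to $\omega_P$.
\item[(H2)] Near the origin, $\mathcal E$ has a frame $\xi_\mu$ such that
$|\sum g_\mu\xi_\mu|^2$ and
$\sum_\mu|g_\mu|^2\prod_{l\leq d}|z_l|^{2a_{\mu l}}$ bound each other,
up to a constant and a power of $\prod_{l\leq d}(-\log|z_l|)$. Here
$a_{\mu l}\in(0,1]$ are eigenvalues of the residues.
\end{description}

\begin{proposition}\label{log}
For $k>m+r$,
\[
\HH^k\bigl(Y,(\Omega^\bullet_Y(\log D)\otimes\mathcal E\otimes f^*E,\Phi)\bigr)=0 .
\]
\end{proposition}

\begin{proof}
We perturb the Hodge metric as Deng and Hao do in \cite{DH}, following
Mochizuki. The new point is that the base metric is q-K\"ahler.

Take $w,\delta$ from Lemma \ref{est}. For small $t>0$ we have
$\delta w\geq t\omega_X$. By \eqref{relample}, we can choose numbers
$\epsilon_l>0$ close to $tb_l$, and smaller than all $a_{\mu l}$, such
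that $\delta f^*w-\sum\epsilon_l\theta_l>0$. Let $s_l$ be a section
defining $D_l$, and $\tau_l=-\log|s_l|^2$. For a constant $R>0$, to be
fixed below, put
\[
\phi=-\sum(\epsilon_l\tau_l+R\log\tau_l),\qquad W=f^*w+dd^c\phi .
\]
On $Y\setminus D$,
\[
W=f^*w-\sum\Bigl(\epsilon_l+\frac R{\tau_l}\Bigr)\theta_l
+R\sum\frac{\1\partial\tau_l\wedge\db\tau_l}{\tau_l^2}.
\]
Given $R$, multiply the $s_l$ by small constants, making all $\tau_l$
large. Then $W$ is q-K\"ahler and $W\geq(1-\delta)f^*w$. Moreover, $W$
is comparable to $W^{1,1}$, and locally on $Y$ to $\omega_P$. So
$W^{1,1}$ is complete.

Give $\mathcal E\otimes f^*E$ the product metric multiplied by
$e^{-\phi}$. Let $\cL^{a,b}$ be the sheaf on $Y$ of $(a,b)$-forms $u$ on
$Y\setminus D$, with values in this bundle, such that $u$ and $\db u$
are $L^2$ near every point of $Y$. These sheaves are fine. We claim
that, for large $R$, the complex $\cL^{a,\bullet}$ resolves
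$\Omega^a_Y(\log D)\otimes\mathcal E\otimes f^*E$.

The claim is local, so we may trivialize $f^*E$ and replace $W$ by
$\omega_P$. We may also replace $\phi$ by
\[
\phi_0=\sum_{l\leq d}\bigl(\epsilon_l\log|z_l|^2-R\log(-\log|z_l|^2)\bigr)
-R\sum_{l>d}\log(1-|z_l|^2),
\]
since $\phi-\phi_0$ is bounded on smaller polydiscs. We have
$dd^c\phi_0=R\,\omega_P$. View $(a,b)$-forms as $(m,b)$-forms with values
in $K_Y^{-1}\otimes\Omega^a_Y\otimes\mathcal E$. By (H1), this bundle has
bounded curvature before the twist by $e^{-\phi_0}$. For large $R$, (L2)
therefore gives exactness for $b>0$. Finitely many charts suffice, so
one $R$ works on all of $Y$.

For $b=0$, expand a holomorphic section on the complement of $D$ in the
frame formed from $\xi_\mu$, $dz_l/z_l$ ($l\leq d$) and $dz_l$ ($l>d$).
By (H2), up to powers of logarithms, the $L^2$-condition on a coefficient
$g$ is the integrability of
$|g|^2\prod_{l\leq d}|z_l|^{2(a_{\mu l}-\epsilon_l)-2}$. Since
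$0<a_{\mu l}-\epsilon_l<1$, the logarithms play no role, and this holds
exactly when $g$ extends holomorphically. The claim is proven.

As $\Phi$ is bounded, the hypercohomology in question is now the
$L^2$-cohomology of $D''=\db+\Phi$ on $Y\setminus D$. The curvature
\[
\Theta=f^*\Theta_E+dd^c\phi=W+f^*(\Theta_E-w)
\]
is bounded. By Claim \ref{lin} (i), Lemma \ref{est} and Corollary
\ref{KN}, forms of degree $k>m+r$ satisfy
\[
\|D''u\|^2+\|(D'')^*u\|^2\geq(k-m-r-\tfrac12)\|u\|^2\geq\tfrac12\|u\|^2 .
\]
Such an inequality implies that the Hilbert complex is exact in degree
$k$ (\cite[VIII, Theorem 1.2]{D2}).
\end{proof}

\subsection{Mixed Hodge modules}\label{proofB}

\begin{theorem}\label{genB}
For every mixed Hodge module $\cM$ on $X$,
\begin{align*}
\HH^i(X,\grDR\cM\otimes E)&=0\quad\text{for } i>r,\\
\HH^i(X,\grDR\cM\otimes E^*)&=0\quad\text{for } i<-r .
\end{align*}
\end{theorem}

\begin{proof}
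The Grothendieck dual of $\grDR\cM$ is $\grDR$ of the dual Hodge module
(\cite[\S2.4]{S1}). So the second assertion follows from the first by
Serre duality.

We prove the first by induction on $m=\dim\operatorname{Supp}\cM$. The
functor $\grDR$ is exact. Using the weight filtration and the
decomposition by strict support, we may assume that $\cM$ is pure, with
irreducible strict support $Z$ of dimension $m$. It is determined by a
polarized variation $\mathbb V$ on a smooth Zariski open subset
$U\subset Z$, with quasi-unipotent local monodromy
(\cite[Theorem 3.21]{S2}).

After shrinking $U$, embedded resolution gives a projective map
$f:Y\to X$, which identifies the complement of a simple normal crossing
divisor $D$ with $U$. Here $Y$ is a submanifold of an iterated blow-up
of $X$ along smooth centres, and it meets the exceptional divisors only
in $D$. The usual K\"ahler form on the blow-up gives \eqref{relample}.

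Let $\cN$ be the mixed Hodge module on $Y$ obtained by extending
$\mathbb V[m]$ by zero. By \cite[\S3.11]{S2},
\[
\grDR\cN\simeq(\Omega^\bullet_Y(\log D)\otimes\mathcal E,\Phi)[m].
\]
By \cite[Theorem 2.14]{S2}, the filtered direct image of $\cN$ is strict,
and its cohomology modules $\cN^b$ are mixed Hodge modules. As $\grDR$
commutes with proper direct images (\cite[\S2.3.7]{S1}), there is a
spectral sequence
\[
E_2^{a,b}=\HH^a(X,\grDR\cN^b\otimes E)\ \Longrightarrow\
\HH^{a+b}(Y,\grDR\cN\otimes f^*E).
\]
By Proposition \ref{log}, its limit is zero in degrees $>r$.

The constructible complex underlying $f_*\cN$ is the extension of
$\mathbb V[m]$ by zero to $X$. It lies in perverse degrees $\leq0$, and
it has no non-zero maps to complexes supported on $Z\setminus U$. Hence
$\cN^b=0$ for $b>0$, and $\cN^0$ has no non-zero quotient supported on
$Z\setminus U$. For $b<0$, the module $\cN^b$ is supported on
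$Z\setminus U$, so $E_2^{a,b}=0$ for $a>r$ by induction. Thus, for $a>r$,
all differentials entering or leaving $E^{a,0}$ vanish, and
$E_2^{a,0}=0$.

The quotient of $\cN^0$ of highest weight has no summand supported on
$Z\setminus U$. So it has strict support $Z$, restricts to $\mathbb V$,
and is isomorphic to $\cM$. The kernel $\cM'$ of $\cN^0\to\cM$ is
supported on $Z\setminus U$. For $i>r$, the outer terms of the exact
sequence
\[
E_2^{i,0}\to\HH^i(X,\grDR\cM\otimes E)\to\HH^{i+1}(X,\grDR\cM'\otimes E)
\]
vanish, the last one by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The K\"ahler cone is open and $q$ is non-degenerate, so
$\Kd\cap-\Kd=0$. In cases (i) and (iii) we therefore have
$c_1(L)\notin-\Kd$. In cases (ii) and (iii) we have
$c_1(L^*)\notin-\Kd$. By Corollary \ref{HKcor}, Theorem \ref{genB}
applies with $r=n$ to $E=L$ and to $E=L^*$, respectively.
\end{proof}

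\section{Applications and sharpness}

\subsection{Submanifolds, ideals and nef bundles}\label{appl}

\begin{proof}[Proof of Corollary \ref{C}]
We have $c_1(L^*)\notin-\Kd$. For (i), put $m=\dim Y$ and $d=\dim f(Y)$.
The group $H^a(M,R^kf_*K_Y\otimes L^*)$ is zero for $a>n$ by Theorem
\ref{A}, and for $k>m-d$ by Proposition \ref{split}. Hence
$H^l(Y,K_Y\otimes f^*L^*)=0$ for $l>n+m-d$, and Serre duality gives (i).

For (ii), apply Theorem \ref{B} to the constant Hodge module on $Z$. Its
graded de Rham complex is $\bigoplus_a\Omega^a_Z[\dim Z-a]$.
\end{proof}

\begin{corollary}
Let $c_1(L)\notin-\Kd$ and $i>n$.
\begin{description}
\item[(i)] Let $Z\subset M$ be a submanifold of codimension $e$, and $H$
a line bundle such that $\cI_Z\otimes H$ is globally generated. Then
$H^i(M,\cI_Z^t\otimes H^{e+t-1}\otimes L)=0$ for all $t\geq1$. In
particular, the restriction map
\[
H^n(M,H^e\otimes L)\longrightarrow H^n(Z,H^e\otimes L)
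\]
is surjective.
\item[(ii)] For every nef vector bundle $B$ and all $t\geq0$,
$H^i(M,S^tB\otimes\det B\otimes L)=0$.
\end{description}
\end{corollary}

\begin{proof}
For (i), let $s_a$ generate $\cI_Z\otimes H$. The metric
$(\sum|s_a|^2)^{-(e+t-1)}$ on $H^{e+t-1}$ is semipositive and has
multiplier ideal $\cI_Z^t$. Apply \eqref{AL} with $Y=M$.

For (ii), take $f:\mathbb P(B)\to M$ and
$G=\cO(t+\operatorname{rk}B)\otimes f^*L$. Then
$f_*(K_{\mathbb P(B)}\otimes G)=S^tB\otimes\det B\otimes L$. The bundle
$\cO(1)$ is nef and relatively ample. So, for any $\epsilon>0$, the
bundle $G$ has a smooth metric with curvature at least
$f^*(\Theta_L-\epsilon\omega_I)$. For small $\epsilon$, Theorem \ref{A}
applies.
\end{proof}

\subsection{Sharpness}\label{sharp}

\begin{remark}
The bound $n$ is attained for submanifolds of every dimension $d$ with
$n\leq d\leq2n$. Let $M$ be projective, with a Lagrangian fibration
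$\pi:M\to\mathbb P^n$, and let $Z$ be the preimage of a general linear
subspace $\mathbb P^{d-n}$. Take $H$ sufficiently ample, and
$L=H\otimes\pi^*\cO(-N)$ with $N$ large. Then $c_1(L)\notin\Kd$. Since
$\pi$ is flat, $\pi_*H$ is a non-zero vector bundle, and
\[
H^{d-n}(Z,L)=H^{d-n}(\mathbb P^{d-n},(\pi_*H)(-N))\neq0 .
\]
Dually, $H^n(Z,K_Z\otimes L^*)\neq0$.
\end{remark}

\begin{remark}
Suppose that $L^*$ is pseudoeffective. Take $Y=M$ and $G=L^*$, with any
semipositive singular metric $h$. The group $H^{2n}(M,\cI(h))$ surjects
onto $H^{2n}(M,\cO_M)=\C$, so \eqref{AL} fails.

Therefore, when $\Kd$ is the pseudoeffective cone, the condition
$c_1(L)\notin-\Kd$ is equivalent to the validity of \eqref{AL} for all
$f$ and $(G,h)$. The pseudoeffective cone is dual to the birational
K\"ahler cone (\cite[\S4]{Bo}). So this equivalence holds whenever the
birational K\"ahler cone is the K\"ahler cone, that is, when $M$ has no
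flops. For other $M$ we do not claim that the condition is necessary.
\end{remark}

\end{document}
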